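\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\vk}{\varkappa}
\allowdisplaybreaks

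\title{Universal conductance fluctuations for Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a quantum dot whose Hamiltonian is an $N\times N$ Wigner matrix and which is attached to two ideal leads with $M$ channels in total. For every $M\le N^{1-\epsilon}$ we prove that the conductance, and every other polynomial statistic of the transmission eigenvalues, fluctuates as in Dyson's circular ensembles. The entry distribution may be discrete and the coupling vectors are arbitrary. In particular, we establish \emph{universal conductance fluctuations} and the \emph{weak localisation} correction for Wigner Hamiltonians. For fixed $M$ the scattering matrix itself converges to the circular ensemble. The main tool is a resolvent bound for the open system that is sharp in the rank of the coupling. We derive it from the multi-resolvent local law with Schatten norms of Cipolloni, Erd\H{o}s and Henheik.
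\end{abstract}

\maketitle

\section{Introduction}

The conductance of a small phase-coherent conductor varies irregularly from sample to sample, but the size of these variations is remarkably stable. Consider a chaotic cavity, or \emph{quantum dot}, with two wide and equal openings, and measure its conductance $g$ in units of the conductance quantum. Then $g$ is predicted to be Gaussian with variance $1/(8\beta)$, whatever the size and the material of the dot. Here $\beta=1$ in the presence of time reversal symmetry and $\beta=2$ in its absence. Moreover, the mean of $g$ is smaller by $1/4$ in the first case than in the second. These two effects are called \emph{universal conductance fluctuations} and \emph{weak localisation}. The universality of the fluctuations was discovered for disordered metals in \cite{Alt,LS}. The values for quantum dots were computed in \cite{IWZ,BM,JPB}; see the review \cite{Bee}.

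There are two random matrix descriptions of this problem. The \emph{scattering approach} \cite{BS,BM,JPB} postulates that the $M\times M$ scattering matrix $S$ belongs to Dyson's circular ensemble, where $M$ is the number of open channels. The \emph{Hamiltonian approach} \cite{VWZ,IWZ} starts from a random $N\times N$ Hamiltonian $H$ of the closed dot and derives $S$ from it. At the centre of the spectrum it gives
\begin{equation}\label{eq:MW}
S=1+2\ii\, V^*(H-\ii VV^*)^{-1}V,
\end{equation}
where the $M$ orthonormal columns of $V$ describe how the channels enter the dot. The physical regime is $M\ll N$, so the leads are a non-Hermitian perturbation of \emph{low rank}. The basic problem is to show that the two descriptions agree, regardless of the distribution of $H$.

This problem has mostly been studied for invariant ensembles, where the choice of $V$ is immaterial. For fixed $M$, the agreement was obtained by supersymmetric methods in \cite{LW,HW}. Brouwer \cite{Bro} proved it for the Lorentzian ensemble and predicted its universality. His prediction was verified for unitarily invariant ensembles in \cite{FKN}, and the scalar case $M=1$ is explained by a general principle in \cite{AW}. For Wigner matrices, the closest earlier work is that of Erd\H{o}s, Kr\"uger and Nemish \cite{EKN}. They take $M$ proportional to $N$ and a random coupling, and they determine the limiting density of the transmission eigenvalues. This identifies the leading term of $g$, which has order $M$. Both effects above live at order one, and to our knowledge neither has been proved for non-Gaussian Wigner matrices. Results on eigenvector universality \cite{BY,BL} do not reach them. Transport is governed by the $M^2$ overlaps of about $M$ eigenvectors with the $M$ channels, jointly with the eigenvalues, whereas \cite{BL} treats fewer than $N^{1/2}$ overlaps.

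\medskip

The goal of this paper is to solve the problem for Wigner matrices with ideal leads. Theorem~\ref{thm:main} covers both symmetry classes, every deterministic $V$, and every number of channels from $M=2$ up to $M=N^{1-\epsilon}$. No moment matching and no smoothness of the entries is required. For fixed $M$, Theorem~\ref{thm:fixed} identifies the law of the whole scattering matrix.

Our starting point is an idea of Cipolloni, Erd\H{o}s and Henheik \cite{OTOC}: low rank observables should be measured in Schatten norms, and the local law for long resolvent chains holds in these norms. We apply it to the coupling. Put $\phi:=M/N$ and let $A:=VV^*-\phi$ be the traceless part of $VV^*$. The leads should broaden each level of the dot to width $\phi$. To prove this, one has to show that \emph{every} vector in a spectral window of width $\eta$ has weight of order $\phi$ on the channels, for $\eta$ almost as large as $\phi$. With $B:=\Im(H-E-\ii\eta)^{-1}$, this follows once $\|B^{1/2}AB^{1/2}\|\ll\phi/\eta$. For $\eta\le\phi$, and up to arbitrarily small powers of $N$, the known local laws give
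\begin{equation}\label{eq:three}
\|B^{1/2}AB^{1/2}\|\lesssim
\begin{cases}
\eta^{-1/2} & \text{with the operator norm \cite{multiG},}\\
M^{1/2} & \text{with the Hilbert--Schmidt norm \cite{A2},}\\
(\phi/\eta)^{1/2} & \text{with Schatten norms \cite{OTOC}.}
\end{cases}
\end{equation}
Only the third bound reaches $\eta\approx\phi$. It yields the resolvent estimate in Theorem~\ref{thm:res}, and our proof has no power of $N$ to spare in that estimate.

For many channels, we then show that rotating $V$ inside the dot has almost no effect on the law of the transport statistics. The infinitesimal rotations satisfy an exact identity for Gaussian $H$. For Wigner $H$ there are additional terms from higher cumulants. Their entrywise bounds are too large, and we control them in tracial norms instead. This is the \emph{gain from the summation} of \cite{edgeETH,OTOC}. For few channels, we construct vector fields on the space of Hamiltonians that act on $S$ like the symmetries of the circular ensemble. The use of infinitesimal symmetries comes from Stein's method, see \cite{CM}, and cumulant expansions for resolvents go back to \cite{KKP}.

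\subsection*{Notations}
For a $d\times d$ matrix $A$ we write $\langle A\rangle:=d^{-1}\Tr A$. The operator norm is $\|A\|$ and the unnormalised Hilbert--Schmidt norm is $\|A\|_2$. The standard basis vectors are $\boldsymbol e_a$. We write $f\lesssim g$ if $f\le Cg$ with a constant independent of $N$, $M$ and $V$. An event holds \emph{with very high probability} if its complement has probability $O(N^{-D})$ for every fixed $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every fixed $\xi>0$ we have $|X|\le N^\xi Y$ with very high probability, uniformly in all parameters. For real random variables, $d_{\rm BL}(X,Y)$ is the supremum of $|\E\Phi(X)-\E\Phi(Y)|$ over all $1$-Lipschitz functions with $|\Phi|\le1$.

\section{Main results}\label{sec:main}

Let $H=H^*$ be a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix of size $N$. Its entries on and above the diagonal are independent, with $h_{aa}\overset{\dd}{=}N^{-1/2}\chi_{\rm d}$ and $h_{ab}\overset{\dd}{=}N^{-1/2}\chi_{\rm od}$ for $a<b$.

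\begin{assumption}\label{ass}
The variables $\chi_{\rm d}$ and $\chi_{\rm od}$ do not depend on $N$, are centred, and have finite moments of all orders. We have $\E\chi_{\rm d}^2>0$ and $\E|\chi_{\rm od}|^2=1$. For $\beta=2$, the real and imaginary parts of $\chi_{\rm od}$ are independent and have equal variance.
\end{assumption}

Let $m(z)$ be the Stieltjes transform of the semicircle law. Fix an energy $E\in(-2,2)$ and put
\[
m:=m(E+\ii0)=\frac{-E+\ii\sqrt{4-E^2}}{2},\qquad \vk:=\Im m,\qquad \phi:=\frac MN .
\]
Note that $|m|=1$ and $E+2m=2\ii\vk$. A \emph{coupling} is a deterministic $N\times M$ matrix $V$ with $V^*V=1$, which is real if $\beta=1$. Attaching a semi-infinite chain with unit hopping to each column of $V$ produces the self-energy $-mVV^*$. These are \emph{ideal leads}, and their scattering matrix is
\begin{equation}\label{eq:S}
S:=1+2\ii\vk\, V^*(H-E-mVV^*)^{-1}V .
\end{equation}
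It is unitary, and it is symmetric if $\beta=1$. For $E=0$ it reduces to \eqref{eq:MW}.\footnote{The inverse in \eqref{eq:S} exists whenever $E$ is not an eigenvalue of $H$. We will see that it exists with probability tending to one. On the complementary event we set $S:=1$.}

We split the channels into a left and a right lead, $M=M_L+M_R$, and let $P$ be the projection onto the first $M_L$ coordinates of $\mathbb C^M$. The nonzero eigenvalues of $T:=PS^*(1-P)SP$ are the \emph{transmission eigenvalues}. For a real polynomial $f$ with $f(0)=0$ we define
\[
X_f(S):=\Tr f(T).
\]
The conductance is $g=\Tr T$ and the shot noise power is $\Tr T(1-T)$. Finally, let $S^\circ$ be drawn from the circular ensemble. That is, $S^\circ=U^{\mathsf T}U$ for $\beta=1$ and $S^\circ=U$ for $\beta=2$, where $U$ is Haar distributed on $\mathrm U(M)$.

\begin{theorem}[Universality of transport]\label{thm:main}
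Let $H$ satisfy Assumption~\ref{ass}, and fix $\epsilon>0$ and a real polynomial $f$ with $f(0)=0$. There is a deterministic number $\delta_f$, depending only on $f,E,\beta,N,M_L,M_R$, such that $|\delta_f|\lesssim M^3/N^2$ and
\begin{equation}\label{eq:main}
d_{\rm BL}\big(X_f(S)-\delta_f,\;X_f(S^\circ)\big)\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}
The convergence is uniform in $M_L,M_R\ge1$ with $M\le N^{1-\epsilon}$, and uniform in the coupling $V$.
\end{theorem}

No normalisation appears in \eqref{eq:main}, although $X_f$ is typically of order $M$. For a fixed number of channels we can say more.

\begin{theorem}[Circular ensembles]\label{thm:fixed}
Let $H$ satisfy Assumption~\ref{ass} and fix $M\ge1$. For any sequence of couplings, $S$ converges in distribution to $S^\circ$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofmain}.

\begin{remark}
\leavevmode
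\begin{itemize}
\item[(i)] \emph{[The $K$-matrix]} With $K:=V^*(H-E)^{-1}V$ we have
\begin{equation}\label{eq:Cayley}
S=\bar m^2(K-m)(K-\bar m)^{-1}.
\end{equation}
Hence Theorem~\ref{thm:fixed} says that $(K-\Re m)/\vk$ converges to the matrix Cauchy law, whose density is proportional to $\det(1+K^2)^{-1-\beta(M-1)/2}$. This is the prediction of \cite{Bro,FKN}, now for Wigner matrices.
\item[(ii)] \emph{[The shift]} The shift $\delta_f$ vanishes asymptotically if $M\ll N^{2/3}$. Corollary~\ref{cor} shows that this threshold is sharp.
\item[(iii)] \emph{[Scope]} We prove convergence in distribution, not convergence of moments. We do not treat $M>N^{1-\epsilon}$, tunnel barriers with a growing number of channels, or correlations between different energies.
\end{itemize}
\end{remark}

\subsection{Physical interpretation of Theorem~\ref{thm:main} by two examples}
Let $\mathfrak m$ be the solution, close to $m$ for small $\phi$, of $1+(E+\mathfrak m)\mathfrak m=m\phi/(E+m+\mathfrak m)$. Put
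\begin{equation}\label{eq:sigma}
\sigma:=\frac{\mathfrak m-m}{E+m+\mathfrak m},\qquad\text{so that}\qquad |\sigma|^2=\frac{\phi^2}{(4-E^2)^3}\big(1+O(\phi)\big).
\end{equation}
This is the small direct reflection amplitude that remains when $M/N$ is not exactly zero.

\medskip\noindent{\bf Example 1: Conductance.}

\begin{corollary}[Universal conductance fluctuations and weak localisation]\label{cor}
Assume that $M\to\infty$, $M\le N^{1-\epsilon}$ and $M_L/M\to\alpha\in(0,1)$. Then, in distribution,
\[
g-\frac{M_LM_R}{M}\big(1-|\sigma|^2\big)\longrightarrow
\mathcal N\Big(-\Big(\frac2\beta-1\Big)\alpha(1-\alpha),\ \frac2\beta\,\alpha^2(1-\alpha)^2\Big).
\]
\end{corollary}

For equal leads the limiting variance is $1/(8\beta)$. Since the centring does not depend on $\beta$, time reversal symmetry lowers the conductance by $1/4$ in the whole range of $M$. This holds, for instance, for a matrix of random signs with leads attached to $M$ of its sites.

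\medskip\noindent{\bf Example 2: Shot noise.}
For equal leads with $M\to\infty$, the transmission eigenvalues of $S^\circ$ have the limiting density $\pi^{-1}(t(1-t))^{-1/2}$, and the Fano factor $\Tr T(1-T)/\Tr T$ tends to $1/4$ \cite{Bee}. Since $\delta_f=o(M)$, Theorem~\ref{thm:main} gives both statements for Wigner Hamiltonians with $1\ll M\le N^{1-\epsilon}$. In \cite{EKN} they were obtained by sending first $N\to\infty$ and then $M/N\to0$. Theorem~\ref{thm:main} also identifies the order one fluctuations of the shot noise.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:fixed}: The resolvent of the open system}\label{sec:proof}

We first list the results that we use from the literature. In Section~\ref{sec:tech} we state four technical results, and in Section~\ref{sec:proofmain} we deduce the main theorems from them.

\subsection{Preliminaries}
Let $R(z):=(H-z)^{-1}$, where $\Re z$ is close to $E$ and $\eta:=|\Im z|\in[N^{-1},1]$. The local semicircle law and its isotropic version \cite{EYY,BEKYY} state that, for deterministic unit vectors $x,y$,
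\begin{equation}\label{eq:ll}
\langle R(z)\rangle-m(z)\prec\frac1{N\eta},\qquad
\langle x,R(z)y\rangle-m(z)\langle x,y\rangle\prec\frac1{\sqrt{N\eta}} .
\end{equation}
Moreover, $\|H\|\le3$ with very high probability. Fixed energy universality of the one-point function \cite{BEYY} implies that, for every fixed $\omega>0$,
\begin{equation}\label{eq:wegner}
\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}H)\le N^{-1-\omega}\big)\longrightarrow0 .
\end{equation}
Our main input is the following special case of \cite[Lemma~3.2 and Theorem~3.3]{OTOC}.

\begin{theorem}[Multi-resolvent bound with Schatten norms \cite{OTOC}]\label{thm:CEH}
Fix $k\ge2$ and $\xi>0$. Let $N^{-1+\xi}\le\eta\le1$, let $z_j\in\{E\pm\ii\eta\}$, and let $A$ be deterministic and traceless. Put
$\|A\|_{p,\eta}:=(\langle|A|^2\rangle/\eta)^{1/2}+(\langle|A|^p\rangle/\eta)^{1/p}$. Then
\[
\langle R(z_1)A\cdots R(z_k)A\rangle\prec\eta\,\|A\|_{k,\eta}^k+N^{-1}\|A\|_{2k,\eta}^k .
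\]
\end{theorem}

We treat both symmetry classes together. Let $(\Delta_e)$ be the orthonormal basis of the self-adjoint matrices consisting of $\boldsymbol e_a\boldsymbol e_a^*$, of $(\boldsymbol e_a\boldsymbol e_b^*+\boldsymbol e_b\boldsymbol e_a^*)/\sqrt2$ for $a<b$, and, if $\beta=2$, of $\ii(\boldsymbol e_a\boldsymbol e_b^*-\boldsymbol e_b\boldsymbol e_a^*)/\sqrt2$ for $a<b$. We call these three \emph{types} of $e$, and we say that $e$ is \emph{located} at $(a,a)$ or $(a,b)$. Then $H=\sum_eh_e\Delta_e$ with independent real $h_e$, and $\E h_e^2=2/(\beta N)$ for off-diagonal $e$. We write $\partial_e$ for the derivative in $h_e$. For any matrix $Y$,
\begin{equation}\label{eq:basis}
\sum_e\Delta_eY\Delta_e=\frac\beta2\Tr Y+\frac{2-\beta}2\,Y^{\mathsf T},\qquad
Y^\natural:=\sum_e\Tr(\Delta_eY)\Delta_e=\frac\beta2\,Y+\frac{2-\beta}2\,Y^{\mathsf T}.
\end{equation}

Let $Z_e$ be smooth functions of $H$ whose derivatives are bounded by polynomials in $N$ and $\|H\|$. The cumulant expansion \cite{KKP,HK}, applied to each $h_e$, gives for every fixed $J\ge1$
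\begin{equation}\label{eq:cum}
\frac{\beta N}2\,\E\sum_eh_eZ_e=\E\sum_e\partial_eZ_e+\sum_{j=1}^JN^{-(j-1)/2}\,\E\sum_ec_{j,e}\,\partial_e^jZ_e+\mathcal R_J .
\end{equation}
The constants $c_{j,e}$ are bounded and depend only on $j$ and the type of $e$. Moreover, $c_{1,e}=0$ for off-diagonal $e$. For any fixed $\xi,D>0$,
\[
|\mathcal R_J|\lesssim N^{-J/2}\sum_e\E\sup_{|h_e|\le N^{-1/2+\xi}}|\partial_e^{J+1}Z_e|+N^{-D}.
\]
All quantities to which we apply \eqref{eq:cum} have such polynomial bounds. We may therefore take expectations in $\prec$-estimates.

\subsection{Technical results}\label{sec:tech}
For $z_0=E+\ii\eta_0$ with $0\le\eta_0\le N^{-1}$, and for $|\zeta-m|\le\vk/2$, we define the \emph{open resolvent} and its compression to the channels,
\[
G:=(H-z_0-\zeta VV^*)^{-1},\qquad \cK:=V^*GV .
\]
The symbol $G^\#$ stands for $G$ or $G^*$. We have $\Im G=G^*(\eta_0+\Im\zeta\,VV^*)G$, and the same holds with $G$ and $G^*$ exchanged on the right. Hence $\Im\zeta\,\|V^*G^\#x\|^2\le|\langle x,Gx\rangle|$ for every vector $x$. This gives the deterministic bounds
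\begin{equation}\label{eq:ward}
\|\cK\|\le\frac1{\Im\zeta},\qquad\|G^\#V\|^2\lesssim\|G\|,\qquad\|V^*G^\#\boldsymbol e_a\|^2\lesssim|G_{aa}|,\qquad \|G\|\le\frac1{\eta_0}.
\end{equation}
For $\zeta=m$ we write $S_0:=1+2\ii\vk\cK$. This is a contraction, and it equals $S$ when $\eta_0=0$.

\begin{theorem}[Open resolvent]\label{thm:res}
\leavevmode
\begin{itemize}
\item[(a)] If $M\ge N^\epsilon$ for some fixed $\epsilon>0$, then $\|G\|\prec\phi^{-1}$.
\item[(b)] For every $M\ge1$ and $\eta_0>0$ we have $|G_{ab}|+\phi^{1/2}\|G^\#\boldsymbol e_a\|\prec1+\phi\|G\|$.
\end{itemize}
\end{theorem}

Part (a) says that no resonance near $E$ is much narrower than $M/N$. The next two propositions concern many channels. Let $\mathbb G:=\mathrm{SO}(N)$ for $\beta=1$ and $\mathbb G:=\mathrm{SU}(N)$ for $\beta=2$.

\begin{proposition}[Isotropy]\label{prop:iso}
Let $N^\epsilon\le M\le N^{1-\epsilon}$. Let $\widetilde S$ be the scattering matrix with coupling $OV$, where $O$ is Haar distributed on $\mathbb G$ and independent of $H$. Then, uniformly in $\|\Phi\|_{C^5}\le1$,
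\[
\E\Phi(X_f(S))-\E\Phi(X_f(\widetilde S))\prec M^{-1/2}+\phi^{1/2}.
\]
\end{proposition}

\begin{proposition}[Eigenphases]\label{prop:phase}
Let $N^\epsilon\le M\le N^{1-\epsilon}$ and fix $k\ge1$. There is a number $\sigma_k=O(\phi)$, depending only on $k,E,\phi$, such that
$\E|\langle S^k\rangle-\sigma_k|^2\prec M^{-2}$. Moreover, $\sigma_1$ is the number $\sigma$ in \eqref{eq:sigma}.
\end{proposition}

For few channels we use the action of $U\in\mathrm U(M)$ given by $U\cdot S:=U^{\mathsf T}SU$ for $\beta=1$ and $U\cdot S:=SU$ for $\beta=2$. Let $F$ be a smooth real function of $M\times M$ matrices. We call $F$ \emph{admissible} if, on the set of contractions, $|F|\le1$ and its first two derivatives are $O(M^2)$ as multilinear forms for the operator norm.

\begin{proposition}[Few channels]\label{prop:few}
Let $M\le N^{1/1000}$. Then $\E F(U\cdot S)-\E F(S)\to0$, uniformly in admissible $F$ and in $U\in\mathrm{SU}(M)$. If $M$ is fixed, the same holds uniformly in $U\in\mathrm U(M)$.
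\end{proposition}

Theorem~\ref{thm:res} is proved in Section~\ref{sec:res}, Propositions~\ref{prop:iso}--\ref{prop:phase} in Section~\ref{sec:many}, and Proposition~\ref{prop:few} in Section~\ref{sec:few}.

\subsection{Transport statistics: Proofs of the main results}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We can write $S=W^{\mathsf T}W$ for $\beta=1$ and $S=W$ for $\beta=2$, with $W$ unitary. If $U$ is Haar distributed on $\mathrm U(M)$ and independent of $H$, then $U\cdot S$ therefore has the law of $S^\circ$. It remains to average Proposition~\ref{prop:few} over $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By mollification, it suffices to compare expectations of test functions with $\|\Phi\|_{C^5}\le1$.

First let $M\le N^{1/1000}$ and set $\delta_f:=0$. The function $F=\Phi\circ X_f$ is admissible. If $U$ is Haar distributed on $\mathrm{SU}(M)$, then $U\cdot S$, multiplied by an independent uniform phase, has the law of $S^\circ$. Since $X_f$ does not see a scalar phase, Proposition~\ref{prop:few} gives \eqref{eq:main}.

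Now let $M>N^{1/1000}$. By Proposition~\ref{prop:iso} we may replace $S$ by $\widetilde S$. The Haar distributed coupling is invariant under right multiplication by $\mathrm O(M)$ for $\beta=1$, and by $\mathrm U(M)$ for $\beta=2$. So $\widetilde S$ is invariant under conjugation by this group, and so is $S^\circ$. A symmetric unitary matrix is diagonalised by a real orthogonal matrix. We can thus realise the two matrices as
\[
\widetilde S=Q\Lambda Q^*,\qquad S^\circ=Q\Lambda^\circ Q^*,
\]
with diagonal unitary $\Lambda,\Lambda^\circ$ and a common independent $Q$, which is Haar distributed on $\mathrm{SO}(M)$ or $\mathrm{SU}(M)$. The order of the diagonal entries is at our disposal. Put $s_k:=\langle\Lambda^k\rangle$ and $s_k^\circ:=\langle(\Lambda^\circ)^k\rangle$. Proposition~\ref{prop:phase} is uniform in the coupling, so it applies to $\widetilde S$. Together with the known moments of the circular ensembles \cite{JM}, it gives for fixed $k\ge1$
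\begin{equation}\label{eq:sk}
\E|s_k-\sigma_k|^2\prec M^{-2},\qquad\E|s_k^\circ|^2\lesssim M^{-2}.
\end{equation}

\emph{Fluctuations.} By \eqref{eq:sk}, both spectra become uniformly distributed on the unit circle. Hence they can be ordered so that $M^{-1}\|\Lambda-\Lambda^\circ\|_2^2\to0$ in probability. The gradient in $Q$ of $X_f(Q\Lambda Q^*)$ is a fixed polynomial in $Q\Lambda Q^*$, its adjoint and $P$, projected onto the Lie algebra. The gradient of $X_f(\widetilde S)-X_f(S^\circ)$ therefore has Hilbert--Schmidt norm $O(\|\Lambda-\Lambda^\circ\|_2)$. The Poincar\'e inequality on $\mathrm{SO}(M)$ and $\mathrm{SU}(M)$ has constant $O(1/M)$ \cite[Section~4.4]{AGZ}. Thus
\begin{equation}\label{eq:fluct}
\operatorname{Var}_Q\big[X_f(\widetilde S)-X_f(S^\circ)\big]\lesssim M^{-1}\|\Lambda-\Lambda^\circ\|_2^2\longrightarrow0\qquad\text{in probability.}
\end{equation}

\emph{Means.} By the Weingarten formula \cite{CS}, we have $\E_QX_f(Q\Lambda Q^*)=M\mathfrak p(s)$. Here $\mathfrak p$ is a polynomial in finitely many $s_k$ and $\bar s_k$, whose degree and coefficients are bounded uniformly in $M_L,M_R$. The left side does not change under $\Lambda\to\ee^{\ii\theta}\Lambda$, which sends $s_k$ to $\ee^{\ii k\theta}s_k$. After averaging over $\theta$, we may therefore assume that $\mathfrak p$ has no linear terms. Let $\vec\sigma:=(\sigma_k)$ and define
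\[
\delta_f:=M\big(\mathfrak p(\vec\sigma)-\mathfrak p(0)\big)=O(M\phi^2).
\]
Taylor's formula gives
\[
|M\mathfrak p(s)-M\mathfrak p(s^\circ)-\delta_f|\lesssim M\big(\phi|s-\vec\sigma|+|s-\vec\sigma|^2+|s^\circ|^2\big).
\]
By \eqref{eq:sk}, the right side has expectation $O_\prec(\phi+M^{-1})$. Together with \eqref{eq:fluct}, this shows that $X_f(\widetilde S)-\delta_f-X_f(S^\circ)\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $a\ne b$, the fourth moments of a Haar distributed matrix give
\[
\E_Q|(Q\Lambda Q^*)_{ab}|^2=\frac{M(1-|s_1|^2)}{(M-1)(M+2/\beta)} .
\]
The conductance is a sum of $M_LM_R$ such terms. Hence $\delta_f=-M_LM_RM^{-1}|\sigma|^2+o(1)$ for $f(t)=t$. This also holds for $M\le N^{1/1000}$, where both sides are $o(1)$. In the circular ensemble, the conductance has mean $M_LM_R/(M-1+2/\beta)$ and its variance tends to $2\alpha^2(1-\alpha)^2/\beta$ \cite{Bee}. It is asymptotically Gaussian \cite{MSS,MP}. Now apply Theorem~\ref{thm:main}.
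\end{proof}

\section{Width of the resonances: Proof of Theorem~\ref{thm:res}}\label{sec:res}

The proof of part (a) has the form of an observability argument from control theory. States with energy close to $E$ are visible from the leads, and hence they decay.

\begin{proof}[Proof of part (a)]
It suffices to treat $\eta_0=0$. The general case then follows from a Neumann series, since $\eta_0\le N^{-1}\le N^{-\epsilon}\phi$.

\emph{Step 1: The Schatten bound.} The matrix $A:=VV^*-\phi$ is traceless, and $\langle|A|^p\rangle\le2\phi$ for all $p\ge2$. Hence $\|A\|_{p,\eta}\lesssim1+(\phi/\eta)^{1/2}$. Let $B_\eta:=\Im R(E+\ii\eta)$. For even $k$ we have
\[
\|B_\eta^{1/2}AB_\eta^{1/2}\|^k\le N\langle(B_\eta A)^k\rangle\prec N\big(1+(\phi/\eta)^{1/2}\big)^k
\]
by Theorem~\ref{thm:CEH}. Since $k$ is arbitrary, for every fixed $\xi>0$ and all $N^{-1+\xi}\le\eta\le1$ we obtain
\begin{equation}\label{eq:BAB}
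\|B_\eta^{1/2}AB_\eta^{1/2}\|\prec1+(\phi/\eta)^{1/2}.
\end{equation}

\emph{Step 2: Inside and outside a spectral window.} Fix $0<\xi<\epsilon/2$ and put $\eta:=N^{-\xi}\phi$. Let $\Pi$ be the spectral projection of $H$ onto $[E-\eta,E+\eta]$, and let $R_\perp:=(H-E)^{-1}(1-\Pi)$. All estimates below hold on one event of very high probability.

If $x=\Pi x$, then $\|B_\eta^{-1/2}x\|^2\le2\eta\|x\|^2$. So \eqref{eq:BAB} gives $|\langle x,Ax\rangle|\le N^{3\xi/4}\eta\|x\|^2=N^{-\xi/4}\phi\|x\|^2$. Consequently,
\begin{equation}\label{eq:obs}
\|V^*x\|^2\ge\tfrac12\phi\|x\|^2\qquad\text{for all }x\in\operatorname{Ran}\Pi .
\end{equation}
Next, $|R_\perp|\lesssim1+\sum_{\eta'}B_{\eta'}$, where $\eta'$ runs over the numbers $2^l\eta\in[\eta,1]$. By \eqref{eq:BAB},
\[
\|V^*B_{\eta'}V\|=\|B_{\eta'}^{1/2}(\phi+A)B_{\eta'}^{1/2}\|\prec1+\phi/\eta'\le2N^\xi .
\]
Since $R_\perp^2\le\eta^{-1}|R_\perp|$, we conclude that
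\begin{equation}\label{eq:outside}
\|V^*R_\perp V\|\le N^{2\xi},\qquad\|R_\perp V\|\le N^{2\xi}\phi^{-1/2},\qquad\|R_\perp\|\le N^\xi\phi^{-1}.
\end{equation}

\emph{Step 3: Conclusion.} Let $x$ be any vector. Put
\[
y:=(H-E-\zeta VV^*)x,\qquad v:=V^*x,\qquad\mathfrak a:=\phi^{-1}\|y\|+\phi^{-1/2}\|v\| .
\]
Then $(1-\Pi)x=R_\perp(y+\zeta Vv)$, and \eqref{eq:outside} gives
\[
\|(1-\Pi)x\|\lesssim N^{2\xi}\mathfrak a,\qquad\|V^*(1-\Pi)x\|\lesssim N^{2\xi}\phi^{1/2}\mathfrak a .
\]
By \eqref{eq:obs}, we have $\|\Pi x\|\lesssim\phi^{-1/2}(\|v\|+\|V^*(1-\Pi)x\|)\lesssim N^{2\xi}\mathfrak a$. Taking the imaginary part of $\langle x,y\rangle$ gives $\|v\|^2\lesssim\|x\|\|y\|$. Altogether,
\[
\|x\|\lesssim N^{2\xi}\Big(\phi^{-1}\|y\|+\big(\phi^{-1}\|x\|\|y\|\big)^{1/2}\Big).
\]
Hence $\|x\|\lesssim N^{4\xi}\phi^{-1}\|y\|$. Since $\xi$ is arbitrarily small, part (a) follows.
\end{proof}

\begin{proof}[Proof of part (b)]
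Let $R:=R(E+\ii\phi)$ and $D:=\zeta VV^*+\ii(\eta_0-\phi)$. Then
\[
G=R+GDR=R+RDR+RDGDR .
\]
Let $r$ be $R\boldsymbol e_a$ or $R^*\boldsymbol e_a$. By \eqref{eq:ll},
\[
|R_{ab}|\prec1,\qquad\|r\|^2=\phi^{-1}\Im R_{aa}\prec\phi^{-1},\qquad\|V^*r\|^2\prec\|V^*\boldsymbol e_a\|^2+\frac{M}{N\phi}\le2 .
\]
Thus $Dr$ and $D^*r$ have the form $Vv+w$, with $\|v\|\prec1$ and $\|w\|\prec\phi^{1/2}$. Inserting this and using \eqref{eq:ward}, we find
\[
|G_{ab}|\prec1+(\phi\|G\|)^{1/2}+\phi\|G\|,\qquad\|G\boldsymbol e_a\|\prec\phi^{-1/2}+\|G\|^{1/2}+\phi^{1/2}\|G\| .
\]
The bound on $\|G^*\boldsymbol e_a\|$ follows in the same way from $G^*=R^*+G^*D^*R^*$.
\end{proof}

\section{Many channels: Proofs of Propositions~\ref{prop:iso}--\ref{prop:phase}}\label{sec:many}

Throughout this section $N^\epsilon\le M\le N^{1-\epsilon}$ and $\eta_0:=N^{-10}$. Theorem~\ref{thm:res}(a) gives $\|S-S_0\|\prec N^{-8}$. It therefore suffices to prove both propositions for $S_0$. By Theorem~\ref{thm:res} and \eqref{eq:ward},
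\begin{equation}\label{eq:inputs}
\|G\|\prec\phi^{-1},\qquad\|G^\#V\|+\|G^\#\boldsymbol e_a\|\prec\phi^{-1/2},\qquad|G_{ab}|+\|V^*G^\#\boldsymbol e_a\|\prec1 .
\end{equation}

\subsection{Resolvent chains and the gain from the summation}
The letter $\Xi$ denotes any polynomial in $\cK,\cK^*,P$ with bounded degree and coefficients. By \eqref{eq:ward}, $\|\Xi\|\lesssim1$.

\begin{definition}
A \emph{dot chain} is a matrix of the form $G^\#$, $\phi(G^\#)^2$ or $G^\#V\Xi V^*G^\#$. A \emph{lead chain} is a matrix of the form $\phi G^\#$, $W\Xi V^*G^\#$ or $W\Xi V^*$ with $W\in\{V,HV\}$, or the adjoint of such a matrix.
\end{definition}

For $\beta=1$ we have $G^{\mathsf T}=G$, so both classes are closed under transposition. By \eqref{eq:inputs}, we have $\|V^*G^\#\|_2\prec N^{1/2}$. Also $\sum_a\|W^*\boldsymbol e_a\|^2\prec M$. These bounds and \eqref{eq:inputs} show that all entries of all chains are $O_\prec(1)$, and that
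\begin{alignat}{4}
&\text{dot chains satisfy}\quad&&\|\cC\|\prec\phi^{-1},\quad&&\|\cC\|_2\prec(N/\phi)^{1/2},\quad&&\|V^*\cC\|_2\prec N^{1/2},\label{eq:dot}\\
&\text{lead chains satisfy}\quad&&\|\cC\|\prec\phi^{-1/2},\quad&&\|\cC\|_2\prec N^{1/2},\quad&&\textstyle\sum_a|\cC_{aa}|^2\prec M.\label{eq:lead}
\end{alignat}
The entrywise bound remains valid, uniformly, when one $h_e$ is replaced by any number of modulus at most $N^{-1/2+\xi}$. Indeed, a Neumann series shows that the bounds on $|G_{ab}|$ and $\|G^\#\boldsymbol e_a\|$ survive this change. The entrywise bound follows from these two, \eqref{eq:ward} and $\|H\|\lesssim1$.

A \emph{monomial} $\mathcal M_{ab}$ is a product of a bounded number of entries $\cC_{aa}$, $\cC_{bb}$, $\cC_{ab}$, $\cC_{ba}$ of chains. We call the last two kinds of entries \emph{crossing}.

\begin{lemma}[Gain from the summation]\label{lem:sum}
Let $\mathcal M_{ab}$ be a monomial that contains an entry of a lead chain. Then
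\begin{equation}\label{eq:sum1}
\sum_{a,b}|\mathcal M_{ab}|\prec N^2\phi^{1/2},\qquad\sum_a|\mathcal M_{aa}|\prec N\phi^{1/2}.
\end{equation}
If it has at most three factors, and an odd number of them are crossing, then
\begin{equation}\label{eq:sum2}
\sum_{a<b}\mathcal M_{ab}\prec N^{3/2}M^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:sum1}, we keep one lead chain $\cC$ and bound the other factors by $O_\prec(1)$. By \eqref{eq:lead}, we have $\sum_a|\cC_{aa}|\prec(NM)^{1/2}=N\phi^{1/2}$ and $\sum_{a,b}|\cC_{ab}|\prec N^{3/2}\le N^2\phi^{1/2}$.

For \eqref{eq:sum2}, note that $N^{3/2}M^{-1/2}=N\phi^{-1/2}$. If there are three crossing factors, we apply the Schwarz inequality to the lead chain and to one other factor. This gives $N^{1/2}(N/\phi)^{1/2}$, as required. If there is one crossing factor, the sum has the form $\sum_{a<b}d_a\cC_{ab}d'_b$, possibly with $\cC$ transposed. Triangular truncation increases the operator norm by at most $C\log N$ \cite{KP}. So the sum is $O_\prec(\|\cC\|\|d\|\|d'\|)$, where $\|d\|+\|d'\|\prec N^{1/2}$. If $\cC$ is a lead chain, this is $O_\prec(\phi^{-1/2}N)$. Otherwise $d$ or $d'$ contains the diagonal of a lead chain, and we get $O_\prec(\phi^{-1}M^{1/2}N^{1/2})$. This is the same quantity.
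\end{proof}

Let $e$ be located at $(a,b)$. We have $\partial_eG^\#=-G^\#\Delta_eG^\#$ and $\partial_e(HV)=\Delta_eV$. Hence $\partial_e$ turns a chain entry with indices in $\{a,b\}$ into a linear combination of monomials with at most two factors. The parity of the number of crossing factors changes in this step. If the original chain is a lead chain, then each new monomial contains a lead chain.

Below we differentiate expressions $Z_e=\mathfrak s\,\Tr(\Delta_e\cC)$ with a lead chain $\cC$ and a scalar function $\mathfrak s$ of $H$. The derivative of $\mathfrak s$ will be a combination of terms $\mathfrak s'\,\Tr(\Delta_e\cC')$, with dot chains $\cC'$ and scalars $\mathfrak s'$ whose derivatives have the same form again. We then have the following rule.
\begin{itemize}
\item[$(\ast)$] For each type of $e$, the derivative $\partial_e^jZ_e$ is a finite combination of monomials, with scalar coefficients independent of $(a,b)$. Each monomial has at most $j+1$ factors and contains a lead chain. For off-diagonal $e$, its number of crossing factors has the parity of $j+1$.
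\end{itemize}

\subsection{Rotating the leads: Proof of Proposition~\ref{prop:iso}}
Let $\zeta=m$ and $F(H,V):=\Phi(X_f(S_0))$. Define $\mathcal F(O):=\E F(H,OV)$ for $O\in\mathbb G$. We equip $\mathbb G$ with the Hilbert--Schmidt metric and write $\Delta_{\mathbb G}$ for its Laplacian. We claim that, uniformly in $O$,
\begin{equation}\label{eq:lap}
\Delta_{\mathbb G}\mathcal F(O)\prec N\big(M^{-1/2}+\phi^{1/2}\big).
\end{equation}

This implies the proposition. Indeed, the Ricci curvature of $\mathbb G$ is at least $cN$ \cite[Appendix~F]{AGZ}. The heat semigroup therefore contracts Lipschitz constants by the factor $\ee^{-cNt}$. The diameter of $\mathbb G$ and the Lipschitz constant of $\mathcal F$ are polynomially bounded in $N$. For $t=CN^{-1}\log N$ with $C$ large, the function $\ee^{t\Delta_{\mathbb G}}\mathcal F$ is thus uniformly within $N^{-1}$ of the Haar average of $\mathcal F$. On the other hand, $\|\ee^{t\Delta_{\mathbb G}}\mathcal F-\mathcal F\|_\infty\le t\|\Delta_{\mathbb G}\mathcal F\|_\infty$.

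Since $OV$ is again a coupling, it suffices to prove \eqref{eq:lap} at $O=1$.

\emph{Step 1: The Laplacian is a divergence.} Let $(A_i)$ be an orthonormal basis of the Lie algebra of $\mathbb G$. We have $F(H,\ee^{sA_i}V)=F(\ee^{-sA_i}H\ee^{sA_i},V)$. So rotating $V$ amounts to moving $H$ along the vector field $[H,A_i]$, which has zero divergence. Let $\nabla F:=\sum_e(\partial_eF)\Delta_e$. The derivative of $F$ along $[H,A_i]$ is
\[
\Tr(\nabla F\,[H,A_i])=\Tr([H,\nabla F]^*A_i).
\]
This is the $i$-th coordinate of $[H,\nabla F]$, which belongs to the Lie algebra. Summing over $i$ gives
\[
\Delta_{\mathbb G}\mathcal F(1)=\E\sum_e\partial_eZ_e,\qquad Z:=[H,[H,\nabla F]],\qquad Z_e:=\Tr(\Delta_eZ).
\]
Since $\sum_eh_eZ_e=\Tr(HZ)=0$, the left side of \eqref{eq:cum} vanishes. Hence, up to its sign, $\Delta_{\mathbb G}\mathcal F(1)$ equals the sum of the last two terms in \eqref{eq:cum}.

\emph{Step 2: The vector field consists of lead chains.} We have $\partial_e\cK=-V^*G\Delta_eGV$. So $\nabla F$ equals $\Phi'(X_f(S_0))$ times a finite sum of matrices $GV\Xi V^*G$ and their adjoints. The definition of $G$ gives
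\[
HGV=z_0GV+V(1+m\cK),\qquad V^*GH=z_0V^*G+(1+m\cK)V^*.
\]
Consequently,
\[
[H,GV\Xi V^*G]=V(1+m\cK)\Xi V^*G-GV\Xi(1+m\cK)V^* .
\]
Both terms on the right are lead chains. The second commutator preserves this property, because
\[
[H,V\Xi V^*G]=HV\Xi V^*G-z_0V\Xi V^*G-V\Xi(1+m\cK)V^*,
\]
and similarly for $GV\Xi V^*$. Thus $Z$ is $\Phi'(X_f(S_0))$ times a finite combination of lead chains. The rule $(\ast)$ applies, and for $j\le4$ its scalar coefficients are bounded.

\emph{Step 3: The higher cumulants.} We use \eqref{eq:cum} with $J=3$.
\begin{itemize}
\item All terms with diagonal $e$, which include the whole term $j=1$, are $O_\prec(N\phi^{1/2})$ by \eqref{eq:sum1}.
\item The off-diagonal terms with $j=2$ are $O_\prec(N^{-1/2}\cdot N^{3/2}M^{-1/2})$ by \eqref{eq:sum2}.
\item The off-diagonal terms with $j=3$ are $O_\prec(N^{-1}\cdot N^2\phi^{1/2})$ by \eqref{eq:sum1}.
\item The entrywise bound gives $\mathcal R_3\prec N^{-3/2}N^2\le N\phi^{1/2}$.
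\end{itemize}
This proves \eqref{eq:lap}. \qed

\subsection{The self-consistent equation: Proof of Proposition~\ref{prop:phase}}
We now allow any $\zeta$ with $|\zeta-m|\le\vk/2$. For $B\in\{\phi\cdot 1,\,VV^*\}$ define
\begin{equation}\label{eq:D}
D_B:=\Tr(BHG)+\langle G\rangle\Tr(BG)=\Tr B\big(1+(z_0+\zeta VV^*+\langle G\rangle)G\big).
\end{equation}

\emph{Step 1: We show that $\E|D_B|^2\prec1$.} The matrix $GB$ is a lead chain. From the second expression in \eqref{eq:D},
\[
\partial_eD_B=-\Tr\big(\Delta_e\,GB(z_0+\zeta VV^*+\langle G\rangle)G\big)-\frac{\Tr(BG)}M\,\Tr(\Delta_e\,\phi G^2).
\]
So $\partial_eD_B=\Tr(\Delta_e\cC)$, where $\cC$ is a combination of dot chains with coefficients $O_\prec(1)$. The derivatives of these coefficients have the same form. Moreover, every dot chain $\cC$ satisfies
\begin{equation}\label{eq:trace}
\Tr(GB\,\cC)\prec N .
\end{equation}
Indeed, this trace is bounded by $\phi\|G\|_2\|\cC\|_2$ if $B=\phi$, and by $\|GV\|_2\|V^*\cC\|_2$ if $B=VV^*$. In both cases \eqref{eq:dot} applies.

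We apply \eqref{eq:cum} with $J=2$ to $Z_e:=\overline{D_B}\,\Tr(\Delta_eGB)$, and divide by $\beta N/2$. The left side becomes $\E[\overline{D_B}\Tr(BHG)]$. By \eqref{eq:basis},
\[
\frac2{\beta N}\sum_e\partial_e\Tr(\Delta_eGB)=-\langle G\rangle\Tr(BG)-\frac{2-\beta}N\Tr(G^2B).
\]
We move the first term on the right to the other side, where it completes $\E|D_B|^2$. The second term is $O_\prec(1)$ by \eqref{eq:trace}. By \eqref{eq:basis} and \eqref{eq:trace}, we also have $N^{-1}\sum_e\Tr(\Delta_eGB)\,\partial_e\overline{D_B}\prec1$.

For the remaining terms we use $(\ast)$, whose coefficients are now $O_\prec(1+|D_B|)$. Apart from this factor, the diagonal terms contribute $O_\prec(N^{-1}N)$. The off-diagonal terms with $j=2$ contribute $O_\prec(N^{-3/2}N^{3/2}M^{-1/2})$, by \eqref{eq:sum2}. The remainder contributes $O_\prec(N^{-2}N^2)$; here we use that changing one $h_e$ as in $\mathcal R_2$ changes $D_B$ by $O_\prec(1)$. Altogether $\E|D_B|^2\prec1+\E|D_B|$, and the claim follows.

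\emph{Step 2: Stability.} Put $w:=\langle G\rangle$ and $\tau(\zeta):=\langle\cK\rangle$. Let $\varrho:=M^{-1}\sum_B|D_B|+N^{-9}$, so that $\E\varrho^2\prec M^{-2}$. For the two choices of $B$, the definition \eqref{eq:D} gives
\[
1+(E+w)w+\zeta\phi\tau=O(\varrho),\qquad1+(E+\zeta+w)\tau=O(\varrho).
\]
Here we used $|\tau|\lesssim1$ and $\eta_0|w|\lesssim\varrho$. The latter follows from the first equation written with $z_0$ in place of $E$, which gives $|w|\lesssim1+\varrho$. Since $\Im w\ge0$, we have $|E+\zeta+w|\ge\vk/2$. Eliminating $\tau$, we obtain $\mathfrak q(w)=O(\varrho)$, where
\[
\mathfrak q(w):=1+(E+w)w-\frac{\zeta\phi}{E+\zeta+w}.
\]
For $\phi=0$, the point $m$ is a simple zero of $\mathfrak q$. For small $\phi$ there is thus a zero $\mathfrak m(\zeta)=m+O(\phi)$, which is analytic in $\zeta$. For $\Im w\ge0$ we have
\[
\mathfrak q(w)=(w-\mathfrak m(\zeta))\big(w+\mathfrak m(\zeta)+E+O(\phi)\big),
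\]
and the second factor has imaginary part at least $\vk/2$. Therefore $w=\mathfrak m(\zeta)+O(\varrho)$, and
\begin{equation}\label{eq:tau}
\E|\tau(\zeta)-\tau_*(\zeta)|^2\prec M^{-2},\qquad\tau_*(\zeta):=\frac{-1}{E+\zeta+\mathfrak m(\zeta)}=\frac{-1}{2\ii\vk+(\zeta-m)}+O(\phi).
\end{equation}

\emph{Step 3: Moments.} Let $\cK_m$ be the value of $\cK$ at $\zeta=m$. The resolvent identity gives $\cK=(1-(\zeta-m)\cK_m)^{-1}\cK_m$. Hence
\[
\langle\cK_m^{\,j+1}\rangle=\frac1{2\pi\ii}\oint_{|\zeta-m|=\vk/2}\frac{\tau(\zeta)}{(\zeta-m)^{j+1}}\,\dd\zeta .
\]
By \eqref{eq:tau}, we may replace $\tau$ by $\tau_*$, with an error $O_\prec(M^{-1})$ in $L^2$. The resulting integral equals $(-2\ii\vk)^{-j-1}+O(\phi)$. Now expand $S_0^k=(1+2\ii\vk\cK_m)^k$. The leading terms sum to $(1-1)^k=0$, so we obtain numbers $\sigma_k=O(\phi)$ as claimed. Finally, $\sigma_1=1+2\ii\vk\,\tau_*(m)$, which is the number in \eqref{eq:sigma}. \qed

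\section{Few channels: Proof of Proposition~\ref{prop:few}}\label{sec:few}

Throughout this section $M\le N^{1/1000}$, $\zeta=m$ and $\eta_0:=N^{-1-1/100}$. We use a second spectral parameter
\[
z=E+\ii\eta,\qquad N^{-4/5}\le\eta\le N^{-3/5},
\]
and we write $R:=R(z)$ and $K_z:=V^*RV$. By \eqref{eq:ll},
\begin{equation}\label{eq:Kz}
\|K_z-m\|\prec MN^{-1/10},\qquad\Upsilon_\eta:=N\eta\,\Re\big(\langle R\rangle-m(z)\big)\prec1 .
\end{equation}

\subsection{An approximate symmetry}
For a complex Hermitian $M\times M$ matrix $B$, let $\mathcal L_BF(S):=\frac{\dd}{\dd s}F(\ee^{\ii sB}\cdot S)\big|_{s=0}$.

\begin{lemma}\label{lem:stein}
Uniformly in admissible $F$, in $\|B\|\lesssim1$ and in $\eta$,
\[
\E\,\mathcal L_BF(S_0)=-\Tr B\;\E\big[\Upsilon_\eta F(S_0)\big]+O(N^{-1/20}).
\]
\end{lemma}

\begin{proof}
Put $c:=\eta^2-\eta_0^2$ and $Y:=RVBV^*R^*$. We consider the vector field $Z:=c\,Y^\natural$, with $Y^\natural$ from \eqref{eq:basis}. Its coordinates $Z_e=c\Tr(\Delta_eY)$ are real. We abbreviate $F=F(S_0)$ and $\partial_Z:=\sum_eZ_e\partial_e$. Applying \eqref{eq:cum} with $J=1$ to $FZ_e$ gives
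\begin{equation}\label{eq:ibp}
\E\,\partial_ZF=\E\Big[F\Big(\frac{\beta N}2\Tr(HZ)-\dv Z\Big)\Big]+\mathcal E,
\end{equation}
where $\mathcal E$ collects the last two terms of \eqref{eq:cum}.

\emph{Step 1: The action on $S_0$.} We use the resolvent identity, \eqref{eq:Kz}, and the relations $1-m^2=-2\ii\vk m$ and $|m|=1$. With errors in operator norm, they give
\begin{align*}
(z_0-z)\,V^*GRV&=\cK-K_z-m\cK K_z=-mS_0+O_\prec(MN^{-1/10}),\\
(z_0-\bar z)\,V^*R^*GV&=\cK-K_z^*-mK_z^*\cK=-\bar m+O_\prec(MN^{-1/10}).
\end{align*}
Since $(z_0-z)(z_0-\bar z)=c$, it follows that $c\,V^*GYGV=S_0B+O_\prec(MN^{-1/10})$. Now $\partial_ZS_0=-2\ii\vk V^*GZGV$. Up to the same error, this equals $-2\ii\vk S_0B$ for $\beta=2$ and $-\ii\vk(S_0B+B^{\mathsf T}S_0)$ for $\beta=1$. In both cases,
\begin{equation}\label{eq:action}
\partial_ZF=-\beta\vk\,\mathcal L_BF+O_\prec(M^3N^{-1/10}).
\end{equation}

\emph{Step 2: The divergence.} We have $\Tr Y=\eta^{-1}\Tr(B\,\Im K_z)$ and $\Tr(HY)=E\Tr Y+\Tr(B\,\Re K_z)$. From $\partial_eY=-R\Delta_eY-Y\Delta_eR^*$ and \eqref{eq:basis},
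\[
c^{-1}\dv Z=-\beta N\,\Re\langle R\rangle\Tr Y-(2-\beta)\Tr(Y\,\Re R),\qquad
\Tr(Y\,\Re R)=\frac1{2\eta}\Tr\big(B\,\Im(V^*R^2V)\big).
\]
Cauchy's formula and \eqref{eq:ll} give $\|V^*R^2V\|\prec1+M\eta^{-1}(N\eta)^{-1/2}$. Hence $c\Tr(Y\,\Re R)\prec M^2N^{-1/10}$. Moreover, $E+2\Re m(z)=O(\eta)$ and $N\eta^2\le N^{-1/5}$. Therefore
\begin{align}
\frac{\beta N}2\Tr(HZ)-\dv Z&=\frac\beta2\,N\eta\,\big(E+2\Re\langle R\rangle\big)\Tr(B\,\Im K_z)+O_\prec(M^2N^{-1/10})\notag\\
&=\beta\vk\,\Upsilon_\eta\Tr B+O_\prec(M^2N^{-1/10}).\label{eq:div}
\end{align}

\emph{Step 3: The higher cumulants.} Put $\Lambda:=MN^{1/100}$. Theorem~\ref{thm:res}(b) and $\|G\|\le\eta_0^{-1}$ give $|G_{ab}|\prec\Lambda$. With \eqref{eq:ward}, we get $\partial_e^jF\prec M^2\Lambda^j$ for $j\le2$. By \eqref{eq:ll},
\[
\|V^*R\boldsymbol e_a\|+\|V^*R^*\boldsymbol e_a\|\prec p_a:=\|V^*\boldsymbol e_a\|+\Big(\frac M{N\eta}\Big)^{1/2},\qquad\sum_ap_a^2\lesssim\frac M\eta .
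\]
If $e$ is located at $(a,b)$, it follows that $\partial_e^jZ_e\prec\eta^2(p_a+p_b)^2$ for $j\le2$. By a Neumann series, the bounds on $\partial_e^jF$ and $\partial_e^jZ_e$ persist when $h_e$ is changed as in $\mathcal R_1$. Hence
\[
\mathcal E\prec M^2\Lambda^2\cdot N^{-1/2}\cdot\eta^2\,\frac{NM}\eta\le M^5N^{-2/25}.
\]
Inserting this, \eqref{eq:action} and \eqref{eq:div} into \eqref{eq:ibp} proves the lemma.
\end{proof}

For traceless $B$, the term with $\Upsilon_\eta$ is absent. For general $B$, we remove it by averaging over many scales.

\begin{lemma}\label{lem:scales}
Let $\overline\Upsilon$ be the average of $\Upsilon_\eta$ over all $\eta=2^lN^{-4/5}\le N^{-3/5}$ with $l\ge0$. Then $\E\overline\Upsilon^2\lesssim1/\log N$.
\end{lemma}

\begin{proof}
Let $\eta\le\eta'$ be two of these scales, and put $z'=E\pm\ii\eta'$ and $R':=R(z')$. Define $y:=N\eta(\langle R\rangle-m(z))$ and $y':=N\eta'(\langle R'\rangle-m(z'))$. The identity $1+z\langle R\rangle=\langle HR\rangle$ and the equation $1+zm(z)+m(z)^2=0$ give
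\[
(z+2m(z))\,y=N\eta\big(\langle HR\rangle+\langle R\rangle^2\big)-\frac{y^2}{N\eta},\qquad|z+2m(z)|\gtrsim1 .
\]
We apply \eqref{eq:cum} with $J=1$ to $y'\Tr(\Delta_eR)$. Its first two derivatives are $O_\prec(1)$, because $\partial_ey'=-\eta'\Tr(\Delta_eR'^2)$. Using \eqref{eq:basis}, we obtain
\[
N\eta\,\E\big[(\langle HR\rangle+\langle R\rangle^2)y'\big]=-(2-\beta)\,\eta\,\E\big[\langle R^2\rangle y'\big]-\frac2\beta\,\eta\eta'\,\E\langle RR'^2\rangle+O_\prec(\eta N^{1/2}).
\]
By \eqref{eq:ll} and Cauchy's formula, $\eta\langle R^2\rangle\prec\eta+(N\eta)^{-1}$. With very high probability, for each $r\ge N^{-4/5}$ there are $O(Nr)$ eigenvalues within distance $r$ of $E$. A dyadic decomposition thus gives $|\langle RR'^2\rangle|\lesssim\eta'^{-2}\log(2\eta'/\eta)$. Combining both signs in $z'$, we find
\[
|\E\,\Upsilon_\eta\Upsilon_{\eta'}|\lesssim\frac\eta{\eta'}\log\frac{2\eta'}\eta+N^{-1/20}.
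\]
The first term is summable over dyadic values of $\eta'/\eta$, and the number of scales is of order $\log N$.
\end{proof}

\subsection{Conclusion}
Every $U\in\mathrm{SU}(M)$ can be written as $\ee^{\ii B}$ with $B$ Hermitian, traceless and $\|B\|\le3\pi$. The functions $F_s(S):=F(\ee^{\ii sB}\cdot S)$ are admissible whenever $F$ is, and
\[
\E F(U\cdot S_0)-\E F(S_0)=\int_0^1\E\,\mathcal L_BF_s(S_0)\,\dd s .
\]
By Lemma~\ref{lem:stein}, the right side is $O(N^{-1/20})$. Now let $M$ be fixed and $U\in\mathrm U(M)$, so that $B$ need not be traceless. We average Lemma~\ref{lem:stein} over the scales in Lemma~\ref{lem:scales}. The right side is then $O((\log N)^{-1/2})$.

It remains to replace $S_0$ by $S$. By \eqref{eq:wegner}, we may restrict to the event $\operatorname{dist}(E,\operatorname{spec}H)\ge N^{-1-1/400}$, since $|F|\le1$. On this event $S$ is given by \eqref{eq:Cayley}. The same formula gives $S_0$ if $K$ is replaced by $V^*R(z_0)V$. The map \eqref{eq:Cayley} is Lipschitz on the set $\{\Im K\ge0\}$, because $\|(K-\bar m)^{-1}\|\le\vk^{-1}$ there. Hence, by \eqref{eq:ll},
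\[
\|S-S_0\|\lesssim\eta_0\|(H-E)^{-1}V\|_2^2\lesssim\eta_0N^{1/200}\,\|R(E+\ii N^{-1})V\|_2^2\prec\eta_0N^{1/200}NM=MN^{-1/200}.
\]
This changes $F(S)$ and $F(U\cdot S)$ by $O_\prec(M^3N^{-1/200})$, which is $O_\prec(N^{-1/500})$. The proof of Proposition~\ref{prop:few} is complete. \qed

\end{document}
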